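\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\enp}{\hfill$\Box$\bigskip}

\begin{document}
\title{Isometries between Grassmann spaces of different ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geh\'er and \v Semrl determined the surjective gap metric isometries of the space of rank $n$ projections on a Hilbert space $H$, and Plevnik and Rani recently removed surjectivity in the complex case. We study isometries into the rank $m$ projections on another space, over both the real and the complex field. If $2\le n\le d-2$, where $d=\dim H$, and $m<\binom d2+\min\{n,d-n\}$, then every such isometry is the direct sum of a nonexpansive map and a map induced by an isometry of $H$, possibly composed with orthocomplementation. For infinite dimensional $H$ this covers every finite $m$. The bound is optimal in every finite dimension. We also find the optimal bound for projections of rank or corank one.
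\end{abstract}

\section{Introduction and statement of the main results}

By the theorems of Mazur--Ulam, Banach--Stone and Kadison, surjective isometries tend to respect algebraic structure. An isometry into a larger space has more freedom: where the norm of a direct sum is a maximum, any nonexpansive map can be added to it as a direct summand. The natural question is whether this is the only new phenomenon. For linear isometries from $n\times n$ into $k\times k$ complex matrices, Cheung, Li and Poon \cite{CLP} gave a positive answer when $k\le 2n-1$. For large $k$ there are quite different examples \cite{CLP,Mori2}.

We ask this question for Grassmann spaces. Let $H$ be a real or complex Hilbert space, and let $P_n(H)$ be the set of its orthogonal projections of rank $n$, with the gap metric $\|P-Q\|$. The non-surjective form of Wigner's theorem \cite{Geh,Ratz} says that every isometry $P_1(H)\to P_1(K)$ has the form $P\mapsto VPV^*$ with a linear or conjugate-linear isometry $V$. Botelho, Jamison and Moln\'ar \cite{BJM} described the surjective isometries of $P_n(H)$ for complex $H$ with $\dim H\ge4n$. Geh\'er and \v Semrl \cite{GS} did so in all dimensions and over both fields, without needing surjectivity in finite dimensions. Surjective isometries were then determined for projections of infinite rank \cite{GS2} and in von Neumann algebras \cite{Mori1}. Very recently, Plevnik and Rani \cite{PR} described all isometries of $P_n(H)$ into itself for complex $H$, both for the gap metric and for the Schatten norms. Maps which change the rank were studied by Pankov \cite{Pan} and Plevnik \cite{Ple} under the assumption that they are restrictions of linear maps. The latter paper contains non-standard examples of that kind.

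Our aim is to treat arbitrary gap metric isometries $\phi\colon P_n(H)\to P_m(K)$. Throughout, $H$ and $K$ are Hilbert spaces over the same field $\FF\in\{\mathbb R,\mathbb C\}$, $m$ and $n$ are positive integers, and $n<d=\dim H\le\infty$. We call $\phi$ \emph{standard} if either
\begin{equation}\label{form1}
\phi(P)=VPV^*+\psi(P)\qquad(P\in P_n(H)),
\end{equation}
or $d<\infty$ and
\begin{equation}\label{form2}
\phi(P)=V(I-P)V^*+\psi(P)\qquad(P\in P_n(H)).
\end{equation}
Here $V\colon H\to K$ is a linear or conjugate-linear isometry, each $\psi(P)$ is a (possibly zero) projection with range orthogonal to $\Image V$, and $\|\psi(P)-\psi(Q)\|\le\|P-Q\|$ for all $P,Q$. Every standard map is an isometry. Put $\nu=\min\{n,d-n\}$ and
$$
\mu(n,d)=\begin{cases}
\binom d2+\nu&\text{if }\nu\ge2,\\
\min\{3,d-1\}&\text{if }\nu=1,\ d\ge3,\\
\infty&\text{if }d=2,
\end{cases}
$$
with the convention $\binom\infty2=\infty$.

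\begin{theorem}\label{main}
If $m<\mu(n,d)$, then a map $\phi\colon P_n(H)\to P_m(K)$ is an isometry if and only if it is standard. In particular, this holds for every $m$ when $n\ge2$ and $H$ is infinite dimensional.
\end{theorem}

The bound cannot be improved for any $n$ and $d$, over either field.

\begin{theorem}\label{sharp}
If $m\ge\mu(n,d)$, then for a suitable $K$ there is an isometry $\phi\colon P_n(H)\to P_m(K)$ which is not standard.
\end{theorem}

Take $K=H$ and $m=n$, passing to orthocomplements on both sides if $2n>d$. Then Theorem \ref{main} applies, and comparing ranks gives $\psi=0$. We recover \cite[Theorem 1.1]{GS} and the operator norm case of \cite{PR}, and obtain the real version of the latter.

\begin{corollary}
Every isometry of $P_n(H)$ into itself has the form $P\mapsto VPV^*$ or, if $d=2n$, possibly $P\mapsto V(I-P)V^*$, where $V$ is a linear or conjugate-linear isometry of $H$.
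\end{corollary}

As in \cite{GS,GS2}, we start from midpoints and geodesics between projections at distance one. We examine them by applying operators to a fixed unit vector and using the geometry of the sphere, a device also used in \cite{PR}. From there the argument is different, because our maps need not preserve orthogonality. We show that $\phi$ has a non-zero \emph{linear} summand on each natural copy of $P_1(\FF^2)$ and $P_2(\FF^4)$. This attaches to a generic plane of $H$ a Clifford module with one extra symmetry. If that symmetry commutes with the Clifford action for a single plane, then $\phi$ is standard. Otherwise each of the $\binom d2$ coordinate planes of a generic basis contributes to the rank of $\phi(P)$. The cases $(n,d)=(2,4)$ and $n=1$ require further arguments.

Section 2 develops these tools, and the two theorems are proved in Section 3.

\section{Preliminary results}

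In this section $\phi\colon P_n(H)\to P_m(K)$ is an isometry. Composing with $P\mapsto I-P$ if necessary, we assume $2n\le d$.

A \emph{symmetry} is a self-adjoint operator with square $I$, and a \emph{plane} is a two-dimensional subspace. Put $\cS=\{2P-I:P\in P_n(H)\}$ and
$$F(2P-I)=2\phi(P)-I.$$
Then $F$ is an isometry of $\cS$ into the symmetries on $K$. The map $\phi$ is standard exactly when
\begin{equation}\label{std}
F(S)V=\varepsilon VS\qquad(S\in\cS)
\end{equation}
for a sign $\varepsilon$ and a linear or conjugate-linear isometry $V$. Indeed, (\ref{std}) says that $\Image V$ reduces every $\phi(P)$ in the required way, and the remaining summand is automatically nonexpansive.

For a finite dimensional space $M$, let $\cH_0(M)$ be the real space of self-adjoint operators of trace zero on $M$, and let $\Sigma(M)$ be the set of symmetries in $\cH_0(M)$. Operators on subspaces are extended by zero when convenient. We write $xy^*$ for $z\mapsto\langle z,y\rangle x$, and put $\widehat Y=Y+Y^*$, $\{A,B\}=AB+BA$ and $\delta=\dim_{\mathbb R}\FF$.

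We shall use three standard facts.
\begin{itemize}
\item[(A)] Let $\xi\in K$ be a unit vector. If $\|S-T\|\le2\sin(t/2)$ with $0\le t\le\pi$, then the spherical distance between $F(S)\xi$ and $F(T)\xi$ is at most $t$. A $1$-Lipschitz path from $[0,t]$ to the unit sphere, with endpoints at spherical distance $t$, is an arc of a great circle traversed at unit speed. If $t<\pi$, it is determined by its endpoints.
\item[(B)] Let $L$ be a plane, and let $\pi$ be a real-linear map on $\cH_0(L)$ sending $\Sigma(L)$ to symmetries of a finite dimensional space $E$. Then $E$ is an orthogonal sum of ranges of linear or conjugate-linear isometries $V\colon L\to E$ with $\pi(Z)V=VZ$ for all $Z$.
\item[(C)] If a finite dimensional space over $\FF$ admits $2\delta+1$ (respectively $2\delta+2$) pairwise anticommuting symmetries, then its dimension is divisible by $4$ (respectively $8$). The set $\Sigma(\FF^4)$ contains $2\delta+1$ such symmetries.
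\end{itemize}
Facts (B) and (C) are the representation theory of the first few Clifford algebras.

\begin{lemma}\label{usc}
Let $E(x)$ be subspaces of $K$ of uniformly bounded finite dimension, indexed by a metric space. Assume that whenever $x_k\to x$, every bounded sequence $\xi_k\in E(x_k)$ has a subsequence converging to an element of $E(x)$. Call $x$ \emph{regular} if $\dim E$ is constant near $x$. Then the regular points form a dense open set, on which the projection onto $E(x)$ is norm continuous.
\end{lemma}

\pf Applying the assumption to orthonormal bases shows that $\dim E$ is upper semicontinuous. So a point of an open set at which $\dim E$ attains its minimum over that set is regular. If $x$ is regular and $x_k\to x$, then orthonormal bases of $E(x_k)$ converge along subsequences to orthonormal bases of $E(x)$. \enp

For $S=2P-I$ and $T=2Q-I$ we have
\begin{equation}\label{ker}
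(F(S)+F(T))\xi=0\iff\xi=(\phi(P)+\phi(Q))\xi .
\end{equation}
Thus the spaces $\Ker(F(S)+F(T))$ have dimension at most $2m$ and satisfy the assumption of Lemma \ref{usc}. If $\|S-T\|=2$, then this kernel is non-zero: the finite rank operator $F(S)-F(T)$ attains its norm $2$, and we apply the parallelogram law.

Let $M\subset H$ have dimension $2$ or $4$. A symmetry $R$ on $M^\perp$ is \emph{admissible} if $S\oplus R\in\cS$ for $S\in\Sigma(M)$. For such $R$ define
$$
N(S)=\Ker\big(F(S\oplus R)+F((-S)\oplus R)\big),\qquad K_{M,R}=\bigcap_{S\in\Sigma(M)}N(S).
$$

\begin{lemma}\label{linear}
We have $N(S)=K_{M,R}$ for a dense set of $S\in\Sigma(M)$. The space $K_{M,R}$ is non-zero and invariant under every $F(S\oplus R)$. The map $S\mapsto F(S\oplus R)|_{K_{M,R}}$ extends to a real-linear map $\Phi_{M,R}$ on $\cH_0(M)$.
\end{lemma}

\pf Write $f(S)=F(S\oplus R)$. By a \emph{circle} we mean a curve $S_t=(\cos t)S+(\sin t)T$ with anticommuting $S,T\in\Sigma(M)$. Note that $\|S_s-S_t\|=|e^{is}-e^{it}|$.

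Let $\xi\in N(S_{t_0})$ be a unit vector. By (A), $f(S_t)\xi$ traces a great semicircle on each of $[t_0-\pi,t_0]$ and $[t_0,t_0+\pi]$. The map $t\mapsto f(S_t)+I$ is Lipschitz into the Hilbert space of Hilbert--Schmidt operators, so it is differentiable almost everywhere. If it is differentiable at $t_0$, the two semicircles form one great circle, and hence $N(S_{t_0})\subset N(S_t)$ for all $t$. Letting $t_0\to0$ we get
\begin{equation}\label{incl}
N(S_0)\subset N(S_t)\quad\text{for all $t$, whenever $S_0$ is regular for $N$.}
\end{equation}

If $\dim M=2$, any two elements of $\Sigma(M)$ lie on a circle. Let $\dim M=4$. An orthonormal basis of $M$ defines a \emph{torus}
$$
S(s,t)=Z(s)\oplus Z(t),\qquad Z(s)=\begin{bmatrix}\cos s&\sin s\\ \sin s&-\cos s\end{bmatrix},
$$
on which the curves $u\mapsto S(s+u,t\pm u)$ are circles. By the two projections theorem (see \cite{GS}), any $S,T\in\Sigma(M)$ lie on a torus with $S=S(0,0)$. So some $W$ shares a circle with $S$ and a circle with $T$. Let $S$ be regular, and choose unitary (orthogonal) operators $g_k\to I$ on $M$ such that $g_kWg_k^*$ is regular. Applying (\ref{incl}) twice gives $N(g_kSg_k^*)\subset N(g_kTg_k^*)$ for large $k$. In the limit, $N(S)\subset N(T)$.

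In both dimensions, therefore, $K_{M,R}=N(S)\ne\{0\}$ for regular $S$. Since $f(S)$ leaves $N(S)$ invariant, continuity shows that all $f(S)$ leave $K_{M,R}$ invariant. From now on we restrict them to this space. Then $f$ is odd, so by (A) it is linear in $(\cos t,\sin t)$ on every circle. A map on a Euclidean unit sphere which is linear on great circles extends linearly, because its homogeneous extension is linear on every two-dimensional subspace. This settles the case $\dim M=2$.

Let $M=L\oplus L'$ with planes $L,L'$. On a torus, $f(S(a+b,a-b))$ is separately linear in $(\cos a,\sin a)$ and $(\cos b,\sin b)$. Hence
\begin{equation}\label{torus}
f(S(s,t))=A\cos s+B\sin s+C\cos t+D\sin t
\end{equation}
for some operators $A,B,C,D$. Consider three subsets of $\Sigma(M)$, whose linear spans are complementary in $\cH_0(M)$.

The first is $\{\pm(I_L-I_{L'})\}$, on which $f$ is odd. The second consists of the operators $Z+Z'$ with $Z\in\Sigma(L)$, $Z'\in\Sigma(L')$. By (\ref{torus}), $f(Z+Z')+f(Z-Z')$ is independent of $Z'$ and linear in $Z$, while $f(Z+Z')-f(Z-Z')$ is independent of $Z$ and linear in $Z'$.

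The third consists of the operators $\widehat U$ with $U\colon L\to L'$ unitary (orthogonal). In the real case it is a union of two circles with independent spans. In the complex case write $U=\lambda q$ with $|\lambda|=1$ and $q\in SU(2)$, the unit sphere of the quaternions $\mathbb H$. Great circles in either variable give circles in $\Sigma(M)$, so $f(\widehat{\lambda q})$ is real-bilinear. It is thus linear on $\mathbb C\otimes_{\mathbb R}\mathbb H=M_2(\mathbb C)$.

Consequently one linear map agrees with $f$ on all three sets. Every element of $\Sigma(M)$ lies on a torus with $S(0,0)=I_L-I_{L'}$. The points $S(0,0)$, $S(0,\pi)$, $S(\pi/2,\pm\pi/2)$ belong to our three sets, and the values there determine $A,B,C,D$. So the two maps agree everywhere. \enp

\begin{lemma}\label{planes}
For a plane $L$, the space $K_L=K_{L,R}$ and the map $\pi_L=\Phi_{L,R}$ do not depend on $R$. The family $L\mapsto K_L$ satisfies the assumption of Lemma \ref{usc}. If $L$ is regular for this family, then $K_L\subset K_{M,R}$ for every four-dimensional $M\supset L$ and every admissible $R$ on $M^\perp$.
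\end{lemma}

\pf Let $R,R'$ be admissible for $L$ with $\|R-R'\|\le1$. Let $\xi\in K_{L,R}$ be a unit vector and $Z_t$ a circle in $\Sigma(L)$. The points $F(Z_{\pm\pi/3}\oplus R)\xi$ are at spherical distance $2\pi/3$, and $F(Z_0\oplus R')\xi$ is within $\pi/3$ of both. Hence it is their midpoint $F(Z_0\oplus R)\xi$. Since $Z_0$ is arbitrary and the admissible symmetries form a connected set, the first assertion follows. The second follows from (\ref{ker}), because planes converging to $L$ can be written as $g_kL$ with unitary (orthogonal) $g_k\to I$.

For the third, take $S=Z+Z'$ with $Z\in\Sigma(L)$, $Z'\in\Sigma(M\ominus L)$. By Lemma \ref{linear} there are $g_k\to I$ on $M$ with $N(g_kSg_k^*)=K_{M,R}$. By the first assertion this space contains $K_{g_kL}$. Now use continuity at $L$. \enp

We record some consequences for $\Phi=\Phi_{M,R}$, where $M=L\oplus L'$ with arbitrary planes $L,L'$. By linearity, $\Phi$ sends anticommuting elements of $\Sigma(M)$ to anticommuting symmetries. For $Z\in\Sigma(L)$ and $Z'\in\Sigma(L')$, both $\Phi(Z)\pm\Phi(Z')$ are symmetries, so
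\begin{equation}\label{anti}
\{\Phi(Z),\Phi(Z')\}=0,\qquad\Phi(Z)^2+\Phi(Z')^2=I.
\end{equation}
Moreover, the definitions and the first part of Lemma \ref{planes} give
\begin{equation}\label{KL}
K_L\cap K_{M,R}=\Ker\Phi(Z'),\quad\text{and }\Phi(Z)=\pi_L(Z)\text{ on this space.}
\end{equation}

Let $n\ge2$ and let $L$ be a regular plane. For $\xi\in K_L$ define
$$\Gamma_L\xi=F(I_L\oplus R)\xi,\qquad\text{where }I_L\oplus R\in\cS.$$
This does not depend on $R$. To see this, let $R_X$ be the symmetry on $L^\perp$ with fixed space $X$. If $X\subset Y\subset L^\perp$ have dimensions $n-2$ and $n$, then Lemma \ref{planes} with $M=L\oplus(Y\ominus X)$ gives $F(I_L\oplus R_X)\xi=-F((-I_L)\oplus R_Y)\xi$. Any two choices of $X$ are joined by a chain in which consecutive members lie in a common $Y$.

The next lemma passes from one plane to the whole space.

\begin{lemma}\label{seed}
Let $n\ge2$. If for some regular plane $L$ the map $\Gamma_L$ leaves $K_L$ invariant and commutes with every $\pi_L(Z)$, then $\phi$ is standard.
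\end{lemma}

\pf Let $\varepsilon$ be an eigenvalue of $\Gamma_L$. Applying (B) to $\varepsilon\pi_L$ on the eigenspace, we find a linear or conjugate-linear isometry $V\colon L\to K_L$ with $\varepsilon\Gamma_LV=V$ and $\varepsilon\pi_L(Z)V=VZ$. Fix a four-dimensional $M=L\oplus L'$ and an admissible $R$, and put $\Psi=\varepsilon\Phi_{M,R}$. By (\ref{KL}) and linearity, $\Psi(A\oplus B)V=VA$ for every block-diagonal $A\oplus B\in\cH_0(M)$.

We claim that $\Psi(\widehat Y)Vx=0$ whenever $Y\colon L\to L'$ and $Yx=0$. We may assume that $\{x,y\}$ and $\{z,w\}$ are orthonormal bases of $L$ and $L'$, and that $Y=zy^*$. Both operators $xx^*-ww^*\pm\widehat Y$ lie in $\Sigma(M)$. Hence $\|Vx\pm\Psi(\widehat Y)Vx\|=1$, which proves the claim.

Thus for $x\ne0$ we have $\Psi(\widehat Y)Vx=W_x(Yx)$ with an additive map $W_x$ on $L'$. For independent $x,x'\in L$ and $z\in L'$, choose $Y$ with $Yx=Yx'=z$. The claim applied to $x-x'$ gives $W_x(z)=W_{x'}(z)$. So $W=W_x$ does not depend on $x$. Replacing $x$ by $\lambda x$ shows that $W$ is linear or conjugate-linear according as $V$ is. Let $V_M$ be the additive map equal to $V$ on $L$ and to $W$ on $L'$. Then
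$$\Psi(S)Vx=V_MSx\qquad(S\in\Sigma(M),\ x\in L).$$
Every vector of $M$ is a multiple of some such $Sx$, so $V_M$ is an isometry. As $\Psi(S)^2=I$, we have $\Psi(S)V_M=V_MS$ on $L+SL$, which equals $M$ for a dense set of $S$. Hence $\Psi(A)V_M=V_MA$ for all $A\in\cH_0(M)$. By (\ref{KL}), every plane $E\subset M$ satisfies
\begin{equation}\label{glue}
V_M(E)\subset K_E,\qquad\varepsilon\pi_E(Z)V_M|_E=V_MZ\quad(Z\in\Sigma(E)).
\end{equation}

Fix a unit vector $x\in L$. For a unit vector $z\in M$ orthogonal to $x$, (\ref{glue}) gives $V_Mz=\varepsilon\pi_{\lin\{x,z\}}(zx^*+xz^*)Vx$, which depends on neither $M$ nor $R$. Any two vectors of $H$ lie in a common $M$. So the maps $V_M$ define a linear or conjugate-linear isometry $V$ on $H$, and (\ref{glue}) holds for all planes. Finally, let $S\in\cS$ and let $u,v$ be unit vectors with $Su=u$ and $Sv=-v$. Then (\ref{glue}) gives $F(S)V=\varepsilon VS$ on $\lin\{u,v\}$. This proves (\ref{std}). \enp

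\begin{lemma}\label{four}
Let $n\ge2$ and $d\ge5$, and let $L$ be a regular plane. Then $\Gamma_L$ leaves $K_L$ invariant. If $\phi$ is not standard, then $\dim K_L\ge4$.
\end{lemma}

\pf Since $d-n\ge3$, we can find in $L^\perp$ a subspace $X$ of dimension $n-2$ and orthonormal vectors $z_1,z_2,z_3$ orthogonal to $X$. Let $R_i=R_{X+\FF z_i}$. For $\xi\in K_L$, the vector $\zeta=\Gamma_L\xi$ lies in every $K_{M,R}$ with $M\supset L$ four-dimensional. Hence
$$F(Z\oplus R_i)\zeta=-F((-Z)\oplus R_j)\zeta\qquad(i\ne j,\ Z\in\Sigma(L)).$$
Using this for the pairs $(1,2)$, $(3,2)$, $(3,1)$ shows that it also holds for $i=j=1$. So $\zeta\in K_L$.

By (B), $\dim K_L$ is even. Suppose that it is $2$ and that $\phi$ is not standard. Then $\pi_L$ maps $\Sigma(L)$ onto $\Sigma(K_L)$, and $\Gamma_L\ne\pm I$ by Lemma \ref{seed}. Thus $\Gamma_L=\pi_L(xx^*-yy^*)$ for an orthonormal basis $\{x,y\}$ of $L$. Fix $M=L\oplus L'$ and $\Phi=\Phi_{M,R}$. For every orthonormal basis $\{z,w\}$ of $L'$, the operators $\Phi(I_L-I_{L'})$ and $\Phi(xx^*-yy^*+ww^*-zz^*)$ agree on $K_L$. So $\Phi(yy^*-ww^*)$ vanishes on $K_L$. By (\ref{KL}), so does $\Phi(Z')$ for every $Z'\in\Sigma(\lin\{y,w\})$. As $w$ varies, these $Z'$ span $\cH_0(M\ominus\FF x)$.

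Using (\ref{KL}) again, we get $K_L\subset K_{\lin\{x,u\}}$ for all non-zero $u\in M\ominus\FF x$. In particular the real-linear map $u\mapsto\Phi(ux^*+xu^*)|_{K_L}$ is injective. For $u$ near $y$, regularity gives $K_L=K_{\lin\{x,u\}}$, so the value of this map lies in $\cH_0(K_L)$. By linearity all its values do. Comparing dimensions yields $3\delta\le\delta+1$, a contradiction. \enp

When $d=4$ there is no room for $z_1,z_2,z_3$, and we use (C) instead.

\begin{lemma}\label{small}
If $n=2$, $d=4$ and $m\le7$, then $\phi$ is standard.
\end{lemma}

\pf Lemma \ref{linear} with $M=H$ gives a linear map $\Phi$ whose values act on a space $K_0$ of dimension at most $14$. By (C) this dimension is divisible by $4$, so it is at most $12$.

For a plane $L$ put $L'=L^\perp$. By (\ref{anti}), $a_L=\Phi(Z)^2$ does not depend on $Z\in\Sigma(L)$, satisfies $0\le a_L\le I$, and commutes with all $\Phi(Z)$ and $\Phi(Z')$, $Z'\in\Sigma(L')$. On $N_L=\Image(a_L-a_L^2)$ define
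$$\gamma(Z)=a_L^{-1/2}\Phi(Z),\qquad\gamma'(Z')=(I-a_L)^{-1/2}\Phi(Z').$$
These provide $2\delta+2$ anticommuting symmetries, so $8$ divides $\dim N_L$. The same argument applies inside any $\Phi$-invariant subspace.

It suffices to find a regular plane $L$ and a $\Phi$-invariant space $K_1\supset K_L$ on which $a_E=a_E^2$ for all planes $E$. Indeed, by (\ref{anti}) we then have $\Phi(X)\Phi(X')=0$ on $K_1$ for all $X\in\Sigma(E)$, $X'\in\Sigma(E^\perp)$. If $S_0=I_L-I_{L'}$ and $S=Z\pm Z'$, then $(S_0+S)/2$ and $(S_0-S)/2$ form such a pair. So on $K_1$ the operator $\Phi(S_0)$ commutes with $\Phi(Z)$ and $\Phi(Z')$, and by (\ref{KL}) Lemma \ref{seed} applies.

Let $\mathcal O$ be the open set of planes $L$ such that $L,L'$ are regular and $N_L\ne\{0\}$. If $\mathcal O$ is empty, then by density $K_1=K_0$ will do. Otherwise, for $L\in\mathcal O$ we have
$$K_0=K_L\oplus K_{L'}\oplus N_L,$$
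with dimensions $2,2,8$. Moreover, $a_L$ is scalar on $N_L$, by (C) applied to its eigenspaces. We shall show that $K_1=K_L\oplus K_{L'}$ is $\Phi$-invariant. Since $\dim K_1<8$, this will finish the proof.

Let $U\colon L\to L'$ be unitary (orthogonal), and let $L_t$ be the fixed space of $S_t=(\cos t)S_0+(\sin t)\widehat U$. For $A\in\Sigma(L)$ put $A'=UAU^*$. The symmetry $B_A=A+A'$ commutes with $S_t$ and restricts to elements of $\Sigma(L_t)$ and $\Sigma(L_t^\perp)$. Therefore
$$T(t):=2a_{L_t}-I=\tfrac12\{\Phi(B_A),\Phi(S_tB_A)\}=(\cos t)T(0)+(\sin t)T_U,$$
where $T_U=T(\pi/2)$ commutes with every $\Phi(B_A)$. As $A-A'$ anticommutes with $\widehat UB_A=\widehat{UA}=\widehat{A'U}$, we have
\begin{equation}\label{TU}
T_U=\{\Phi(A),\Phi(\widehat{UA})\}=\{\Phi(A'),\Phi(\widehat{A'U})\}.
\end{equation}

For small $t$ we have $L_t\in\mathcal O$. So $T(t)$ has eigenvalues $1,-1,\tau(t)$ with multiplicities $2,2,8$, where $\tau(t)=\tr T(t)/8$ is linear in $(\cos t,\sin t)$. With respect to $K_1\oplus N_L$, and with $s=\tan t$, write
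$$
\frac{T(t)-\tau(t)I}{\cos t}=\begin{bmatrix}\Delta+sC&sG^*\\ sG&sD\end{bmatrix},\qquad\Delta=(1-\tau(0))I\oplus(-1-\tau(0))I .
$$
This operator has rank $4$, so its Schur complement $sD-s^2G(\Delta+sC)^{-1}G^*$ vanishes for small $s$. Hence $G\Delta^{-1}G^*=0$. Thus the restrictions $G_1,G_2$ of $G$ to $K_L,K_{L'}$ satisfy $G_1G_1^*=cG_2G_2^*$ with $c>0$, and they have the same range. If $\Pi$ is the projection onto $N_L$, this range is
$$W(U)=\Pi T_UK_L=\Pi T_UK_{L'}.$$
It has dimension at most $2$ and is invariant under every $\Phi(B_A)$. Since $\Phi(A')$ vanishes on $K_L$ and $\Phi(A)$ on $K_{L'}$, (\ref{TU}) gives
\begin{equation}\label{WU}
W(U)=\gamma'(A')\,\Pi\,\Phi(\widehat{A'U})K_L=\gamma(A)\,\Pi\,\Phi(\widehat{UA})K_{L'}
\end{equation}
for all $U$, all $A\in\Sigma(L)$ and all $A'\in\Sigma(L')$. Using each equality twice, and $A_1'A_2'U=UA_1A_2$, we obtain
$$\gamma'(A_1')\gamma'(A_2')W(U)=W(UA_1A_2)=\gamma(A_2)\gamma(A_1)W(U).$$
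So $W(U)$ is invariant under $\gamma(A_1)\gamma(A_2)\gamma'(A_1')\gamma'(A_2')$ for all $A_1,A_2\in\Sigma(L)$.

Choose pairwise anticommuting $Z_1,\dots,Z_{\delta+1}\in\Sigma(L)$, and put $\gamma_i=\gamma(Z_i)$ and $\gamma_i'=\gamma'(UZ_iU^*)$. For $i\ne j$ take $A_1=Z_i$ and $A_2=(\cos u)Z_i+(\sin u)Z_j$, and differentiate at $u=0$. We find that $W(U)$ is invariant under $\gamma_i\gamma_j+\gamma_i'\gamma_j'$. It is also invariant under $p_i=\Phi(B_{Z_i})|_{N_L}=\alpha\gamma_i+\beta\gamma_i'$, where $\alpha,\beta$ are positive constants with $\alpha^2+\beta^2=1$. Put $q_i=-\beta\gamma_i+\alpha\gamma_i'$. All the $p_i,q_i$ are pairwise anticommuting symmetries, and
$$p_ip_j+q_iq_j=\gamma_i\gamma_j+\gamma_i'\gamma_j'.$$
Hence $q_iq_j$ acts on $W(U)$ and commutes with every $p_k$. If $W(U)\ne\{0\}$, then by (B) it is two-dimensional and each $q_iq_j$ is scalar on it. In the real case this contradicts $(q_1q_2)^2=-I$. In the complex case it contradicts the fact that $q_1q_2$ and $q_2q_3$ anticommute.

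Thus $W(U)=\{0\}$ for all $U$. So $N_L$ is invariant under $T_U$ and, by (\ref{WU}), under every $\Phi(\widehat U)$. The first fact and continuity of eigenvalues give $N_{L_t}=N_L$ for small $t$. The second, applied to $L_t\in\mathcal O$, then shows that $N_L$ is invariant under $\Phi(S_{t+\pi/2})$ for small $t$, and hence under $\Phi(S_0)$. The operators $S_0,Z,Z',\widehat U$ span $\cH_0(H)$. Therefore $N_L$ and $K_1$ are $\Phi$-invariant. \enp

We close this section with a tool for $n=1$. Let $P_x$ be the projection onto $\FF x$, and write $\phi(x)=\phi(P_x)$. We say that a subspace $M$ \emph{carries} a linear isometry $V\colon M\to K$ if $\phi(w)V=VP_w$ for all non-zero $w\in M$. Such a $V$ is determined by its value at any one non-zero vector.

If $V$ is any linear isometry on a subspace containing $a$ and $w$, and $\langle a,w\rangle\ne0$, then
\begin{equation}\label{swap}
\phi(w)Vw=Vw\ \text{ and }\ \phi(a)Vw=VP_aw\quad\Longrightarrow\quad\phi(w)Va=VP_wa.
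\end{equation}
Indeed, let $a,w$ be unit vectors. Every unit vector $\zeta\in\Image\phi(w)$ satisfies $\|\phi(a)\zeta\|^2\ge1-\|\phi(a)-\phi(w)\|^2=|\langle a,w\rangle|^2$, with equality for $\zeta=Vw$. Hence $\phi(w)\phi(a)Vw=|\langle a,w\rangle|^2Vw$, which is the conclusion.

\begin{lemma}\label{rankone}
Let $n=1$ and $m=2$, and let $x\in H$, $\xi\in K$ be unit vectors. Let $Y$ be the set of non-zero $y\perp x$ such that $\lin\{x,y\}$ carries an isometry sending $x$ to $\xi$. Then a closed subspace $M\ni x$ carries an isometry sending $x$ to $\xi$ in each of the following cases:
\begin{itemize}
\item[(i)] $M=\lin\{x,y_1,y_2\}$ with $y_1,y_2\in Y$ and $\langle y_1,y_2\rangle\ne0$;
\item[(ii)] $Y$ contains a non-empty open subset of $M\ominus\FF x$.
\end{itemize}
\end{lemma}

\pf (i) We may assume that $y_1,y_2$ are independent unit vectors. Let $V$ be the linear map on $M$ extending the given isometries on $L_i=\lin\{x,y_i\}$. For $|\lambda|=1$ put $w_1=(\cos t)x+(\sin t)\lambda y_1$ and $w_2=(\cos t)x+(\sin t)y_2$. Letting $t\to0$ in $\|(\phi(w_1)-\phi(w_2))\xi\|\le\|w_1-w_2\|$ gives $\|\lambda Vy_1-Vy_2\|\le\|\lambda y_1-y_2\|$. Since $\lambda$ is arbitrary, $\langle Vy_1,Vy_2\rangle=\langle y_1,y_2\rangle$, so $V$ is an isometry. We must show that the relatively closed set
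$$C=\{w\in M\setminus\{0\}:\phi(w)V=VP_w\}$$
is all of $M\setminus\{0\}$.

First we prove that $C$ contains the non-zero vectors of $L_1\cup L_2$. Choose orthogonal vectors $a=\alpha x+y_1$ and $b=\beta x+y_2$; necessarily $\alpha\beta\ne0$. The ranges of $\phi(a)$ and $\phi(b)$ have orthogonal bases $\{Va,u\}$ and $\{Vb,v\}$ with $u\perp V(L_1)$ and $v\perp V(L_2)$. As $\|\phi(a)-\phi(b)\|=1$, the matrix of inner products between these bases is singular. Thus $\langle Va,v\rangle\langle u,Vb\rangle=0$, and by symmetry we may assume $\langle Va,v\rangle=0$. Then $v\perp V(M)$, so $b\in C$. By (\ref{swap}), $\phi(w)Vb=VP_wb$ for a dense set of $w\in L_1$. Since $M=L_1+\FF b$, we get $L_1\setminus\{0\}\subset C$. Another use of (\ref{swap}) gives $L_2\setminus\{0\}\subset C$.

Next we show that
\begin{equation}\label{convex}
a,b\in C,\ \langle a,b\rangle>0\quad\Longrightarrow\quad a+b\in C.
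\end{equation}
Let $w$ run over the short great circle arc from $a/\|a\|$ to $b/\|b\|$. By the uniqueness in (A), $F(2P_w-I)Va=V(2P_w-I)a$, so $Vw\in\Image\phi(w)$. If $w$ is orthogonal to neither $L_1$ nor $L_2$, then (\ref{swap}), applied with vectors of $L_1\cup L_2$, gives $w\in C$. The remaining $w$ are covered by closedness.

Let $e\in M$ be a unit normal to $L_1$. The set $C'=\{b\in L_1:e+b\in C\}$ is closed, and it contains a non-zero vector coming from $L_2$. By (\ref{convex}) and closedness, if $0\ne b\in C'$, $a\in L_1$ and $\langle a,b\rangle\ge0$, then $a+b\in C'$. Choose a real two-dimensional subspace $E\subset L_1$ on which the inner product is real and which contains a non-zero vector of $C'$. By taking many small steps, each orthogonal to the current position, and passing to the limit, we see that $C'\cap E$ is a union of circles centred at $0$. By (\ref{convex}) it contains the midpoints of their short chords. So there is no least positive radius, and by closedness there are arbitrarily small ones. Given $a\in L_1$, each of these circles contains a point $b$ with $\langle a,b\rangle\ge0$. Thus $a+b\in C'$, and in the limit $a\in C'$. This proves (i).

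(ii) The set $Y$ contains a non-empty open convex cone $\mathcal C$ of $M\ominus\FF x$ in which no two vectors are orthogonal. By (i), for $y\in\mathcal C$ and $z\in M$ the space $\lin\{x,y,z\}$ carries an isometry sending $x$ to $\xi$. These isometries agree on overlaps, so they define an additive, positively homogeneous map on $\mathcal C$. Extend it real-linearly to $M\ominus\FF x$, and then additively to $M$ by $\lambda x\mapsto\lambda\xi$. The resulting map $V$ agrees with each of these isometries on a relatively open set, hence on its whole domain. Thus $V$ is a linear isometry, $\phi(w)Vw=Vw$ for all $w\ne0$, and $\phi(a)V=VP_a$ for $a\in\FF x+\mathcal C$. By (\ref{swap}), $\phi(w)V$ and $VP_w$ agree on a non-empty open subset of $M$, and so they are equal. \enp

\section{Proofs of the main results}

In both proofs we may assume $2n\le d$, so that $\nu=n$.

\bigskip
\noindent{\sl Proof of Theorem \ref{main}.} Let $\phi$ be an isometry. The case $(n,d)=(2,4)$ is Lemma \ref{small}.

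Next let $n\ge2$ and $d\ge5$, and suppose that $\phi$ is not standard. Put $k=d$ if $d$ is finite; otherwise let $k\ge\max\{5,2n\}$ be any integer. It is enough to prove that $m\ge\binom k2+n$.

Consider the orthonormal pairs $(x,y)$ for which $L=\lin\{x,y\}$ is regular and $\Gamma_L$ does not commute with $\pi_L(xx^*-yy^*)$. They form an open set by continuity. This set is dense by Lemmas \ref{seed} and \ref{four} and the linearity of $\pi_L$. The maps sending an orthonormal $k$-tuple to one of its pairs are open and continuous. So there are orthonormal vectors $e_1,\dots,e_k$ all of whose pairs belong to this set.

For $L=\lin\{e_i,e_j\}$ write $K_{ij}=K_L$, $\Gamma_{ij}=\Gamma_L$ and $Z_{ij}=\pi_L(e_ie_i^*-e_je_j^*)$. For an $n$-element set $J\subset\{1,\dots,k\}$ put $F_J=F(2\sum_{i\in J}e_ie_i^*-I)$. Then $F_J$ leaves $K_{ij}$ invariant, and
\begin{equation}\label{table}
F_J|_{K_{ij}}=\begin{cases}
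\Gamma_{ij}&\text{if }i,j\in J,\\
-\Gamma_{ij}&\text{if }i,j\notin J,\\
Z_{ij}&\text{if }i\in J,\ j\notin J,\\
-Z_{ij}&\text{if }i\notin J,\ j\in J.
\end{cases}
\end{equation}
Let $C_{ij}\ne\{0\}$ be the range of the commutator $[\Gamma_{ij},Z_{ij}]$. This commutator is skew-adjoint and anticommutes with $\Gamma_{ij}$ and $Z_{ij}$. So every $F_J$ leaves $C_{ij}$ invariant and has both eigenvalues $\pm1$ there.

We claim that $C_{ij}\perp K_{pq}$ whenever $\{i,j\}\ne\{p,q\}$. Assume $i\notin\{p,q\}$, and choose $t\notin\{i,j,p,q\}$. Take $J$ containing $i$ but not $t$, and let $J'$ be obtained from $J$ by replacing $i$ with $t$. By (\ref{table}), the skew-adjoint operator $[F_J,F_{J'}]$ vanishes on $K_{pq}$ and equals $\pm[\Gamma_{ij},Z_{ij}]$ on $K_{ij}$. Its range is orthogonal to its kernel, and the claim follows.

Now let $J=\{1,\dots,n\}$. For $i\in J$ let $E_i$ be the fixed space of $Z_{i,n+i}$. By Lemma \ref{four} and (B), $\dim E_i\ge2$. These spaces are pairwise orthogonal: if $J'$ is obtained from $J$ by replacing $j$ with $n+j$, then $F_{J'}$ is $-I$ on $E_j$ and $I$ on the other $E_i$. The $m$-dimensional fixed space of $F_J$ contains $E_1,\dots,E_n$. It also contains a non-zero vector of $C_{pq}$ for each of the $\binom k2-n$ pairs not of the form $\{i,n+i\}$. All these are mutually orthogonal, so
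$$m\ge2n+\binom k2-n=\binom k2+n.$$

It remains to treat $n=1$. If $d=2$, then (\ref{std}) follows from Lemma \ref{linear} and (B). If $m=1$, we apply Wigner's theorem. So let $m=2$ and $d\ge4$.

For a plane $E$ let $K_E^+\subset K_E$ be the span of the ranges of the isometries carried by $E$. For a unit vector $x\in E$, the space $K_E^+\cap\Image\phi(x)$ has dimension $\frac12\dim K_E^+$, and its unit vectors are the values at $x$ of these isometries. In the real case $K_E^+=K_E$. In the complex case $K_E^+$ is the $i$-eigenspace of the product of the images under $\pi_E$ of the three Pauli matrices. So $K_E^+$ varies continuously over regular planes.

Fix a regular plane $L$. After composing $\phi$ with the map induced by a conjugation of $H$ preserving $L$, if necessary, we may assume $K_L^+\ne\{0\}$. We show that $H$ carries an isometry. If $\dim K_L^+=4$, the same holds for nearby planes, and Lemma \ref{rankone}(ii) applies.

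Let $\dim K_L^+=2$. It suffices to show that every four-dimensional $M\supset L$ carries an isometry. After multiplication by scalars these isometries agree on $L$, hence on overlaps, and they define an isometry carried by $H$.

Suppose that some such $M$ carries none. Let $\mathcal N$ be an open neighbourhood of $L$ among the planes of $M$ on which $K_E^+$ is two-dimensional and continuous. Call a plane \emph{extendable} if it lies in a three-dimensional subspace of $M$ carrying an isometry. The planes of $\mathcal N$ through a given unit vector $x$ form a manifold of real dimension $2\delta$, if there are any. The continuous map $E\mapsto K_E^+\cap\Image\phi(x)$ sends this manifold into a projective line of real dimension $\delta$. By invariance of domain it is not injective on any non-empty open set. Lemma \ref{rankone}(i) therefore shows that extendable planes are dense in this manifold.

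Fix an extendable $L_0\in\mathcal N$, contained in a three-dimensional $M_0\subset M$ carrying $V_0$. For a unit vector $x\in L_0$, choose an extendable plane $\lin\{x,y_1\}\not\subset M_0$ close to $L_0$, with $y_1\perp x$ and $y_1\not\perp M_0$. Let it lie in a three-dimensional $M_1\subset M$ carrying $V_1$.

The vectors $V_0x$ and $V_1x$ are independent. Otherwise Lemma \ref{rankone}(i), with $\xi=V_0x$, would give $y+\lambda y_1\in Y$ for all $\lambda\in\FF$ and all $y\in M_0\ominus\FF x$ not orthogonal to $y_1$. By part (ii), $M$ would then carry an isometry. Hence the plane $E_x=M_0\cap M_1$ satisfies $\dim K_{E_x}^+=4$.

In particular $E_x\cap L_0=\FF x$, so there are infinitely many planes $E_x$. Two distinct ones have non-orthogonal normals in $M_0$. Let $p$ be a unit vector in their intersection. By Lemma \ref{rankone}(i), every unit vector of $\Image\phi(p)$ is the value at $p$ of an isometry carried by $M_0$. Thus $L_0$ carries two non-proportional isometries, contradicting $\dim K_{L_0}^+=2$. \enp

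\noindent{\sl Proof of Theorem \ref{sharp}.} If (\ref{std}) holds, then $\Image V$ lies in the span of the ranges of the operators $F(S)-F(T)$. So adding a constant projection as a direct summand cannot make a non-standard isometry standard. It therefore suffices to treat $m=\mu(n,d)<\infty$.

First let $n\ge2$ and $d<\infty$. Let $K=H\otimes H$, and let $W$ be the flip $x\otimes y\mapsto y\otimes x$. For self-adjoint $A$ define
$$\Theta(A)=\tfrac12(A\otimes I+I\otimes A)W+\tfrac12(A\otimes I-I\otimes A).$$
The two summands are self-adjoint and anticommute, so
$$\Theta(A)^2=\tfrac12(A^2\otimes I+I\otimes A^2).$$
Hence the real-linear map $\Theta$ preserves the norm and sends symmetries to symmetries. Also $\tr\Theta(A)=\tr A$. Therefore $\phi(P)=\frac12(I+\Theta(2P-I))$ is an isometry whose values have rank
$$\tfrac12(d^2+2n-d)=\binom d2+n.$$
Suppose that (\ref{std}) holds. For a plane $L$, each $Z\in\Sigma(L)$ is half the difference of two elements of $\cS$, so $\Theta(Z)V=\varepsilon VZ$. If $x\perp L$, then $\Theta(Z)^2Vx=0$, that is, $Vx\in L^\perp\otimes L^\perp$. Varying $L$, we see that $Vx$ is a non-zero multiple of $x\otimes x$ for every $x\ne0$. This contradicts the additivity of $V$.

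Now let $n=1$ and $d\ge3$. Recall that two projections of equal finite rank are at distance $\sqrt{1-\sigma^2}$, where $\sigma$ is the least singular value of the matrix of inner products between orthonormal bases of their ranges. Note also that (\ref{form1}) implies
\begin{equation}\label{test}
\Image\phi(x)\cap\bigcap_{y\perp x}\Ker\phi(y)\ne\{0\}\qquad\text{for all }x\ne0,
\end{equation}
while (\ref{form2}) implies that any two of the spaces $\Image\phi(x)$ intersect non-trivially. Below, $x$ and $y$ are unit vectors, normalized so that $c=\langle x,y\rangle\ge0$.

For $d=3$, let $\phi(x)$ be the rank two projection on $H\otimes H$ with range
$$\{2x\otimes a-a\otimes x:a\perp x\}.$$
Choose an orthonormal basis $x,x',z$ with $y=cx+sx'$ and $s\ge0$. Use $a=z,x'$ for $\phi(x)$ and $a=z,-sx+cx'$ for $\phi(y)$. After normalization, the matrix of inner products is diagonal with entries $c$ and $(4+c^2)/5\ge c$. So $\phi$ is an isometry. For $c=0$ the two ranges intersect trivially, and $\Image\phi(x)\cap\Ker\phi(y)$ is spanned by $2x\otimes z-z\otimes x$. This line varies with $y$, so (\ref{test}) fails. Thus $\phi$ is not standard.

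For $d\ge4$, fix an orthonormal basis of $H$ containing $e_1,e_2,e_3$, and let $x\mapsto\bar x$ be coordinatewise conjugation. Put
$$A_j=\tfrac12(e_1e_{j+1}^*-e_{j+1}e_1^*)\quad(j=1,2),\qquad B=(I-A_1^*A_1-A_2^*A_2)^{1/2}.$$
In $K=H\oplus H\oplus H$ the vectors
$$u_1(x)=(x,0,0),\quad u_2(x)=(0,x,0),\quad u_3(x)=(A_1\bar x,A_2\bar x,B\bar x)$$
are orthonormal, and their span depends only on $\FF x$. Let $\phi(x)$ be the projection onto this span. With $\omega_j=\langle x,A_j\bar y\rangle$ we have
$$
\big[\langle u_i(x),u_j(y)\rangle\big]=cI+\begin{bmatrix}0&0&\omega_1\\0&0&\omega_2\\-\bar\omega_1&-\bar\omega_2&0\end{bmatrix}.
$$
The last matrix is skew-adjoint and singular. So the least singular value of the sum is $c$, and $\phi$ is an isometry into $P_3(K)$. The ranges of $\phi(e_1)$ and $\phi(e_2)$ intersect trivially. Moreover, $\Image\phi(e_1)$ meets $\Ker\phi(e_2)$ in $\FF u_2(e_1)$ and meets $\Ker\phi(e_3)$ in $\FF u_1(e_1)$, so (\ref{test}) fails. Again $\phi$ is not standard. \enp

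The map $\Theta$ also gives a non-standard isometry when $d=\infty$, now with values of infinite rank. So the finiteness of $m$ in Theorem \ref{main} cannot be dropped either.

\end{document}
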